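\documentclass[twocolumn,pra]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{defi}{Definition}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\openone}
\newcommand{\dm}{d_{\max}}
\newcommand{\Nm}{N_{\max}}

\begin{document}
\title{Model-free exact dimension estimation assisted by a single quantum probe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The dimension of a quantum system limits its power as a computer or a sensor, but the system can often be reached only through one probe qubit. Sone and Cappellaro showed that the probe signal gives the exact dimension when the interaction model is known and its realization is minimal. Later model-free methods bound the dimension from below, or identify it at an undetermined cost.

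Here we remove the model and determine the cost. Assuming only bounds on the size and on a relaxation time $T$ of the hidden system, we estimate its dimension $d$ to relative error $\epsilon$ from one run of $O(Td/\epsilon)$ probe steps. The run is stored in qubits, and one observable is measured on it. This counts $N$ hidden qubits exactly in $O(T2^N)$ steps, although the dynamics has of order $4^N$ parameters. For bounded $T$, we prove that this is optimal among open-loop protocols and that every adaptive protocol needs $\Omega(2^{2N/3})$ steps. For two-body Hamiltonians with unknown graph and coupling types, we show that $O(TN^3\log TN)$ steps suffice.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}
Methods that identify a Hamiltonian through a local probe usually take the size of the system as given~\cite{Zhang14,Chen25,LiuS26}. In a molecule or a spin bath, the size is one of the unknowns. Dimension witnesses~\cite{Brunner08,Wolf09} address this problem, but they give only lower bounds.

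Sone and Cappellaro~\cite{Sone17} obtained the exact dimension from the rank of a Hankel matrix built from the probe signal. Their theorem requires the graph family and the coupling type to be known, and the associated linear realization to be minimal. It concerns noiseless data, and their numerical study of noise led them to restrict the method to a few qubits. The rank is also expensive to reach. For a hidden system of dimension $d$ it can be of order $d^2$, so that as many sampling times are needed even without noise.

Other work dispenses with the model. Temporal correlations~\cite{Vieira24} and interference between two interactions~\cite{LiuC26} certify lower bounds on the dimension of an environment. Owari \textit{et al.}~\cite{Owari15} used ancillas and tomography to identify the environment itself. Closest to our work is that of Guo~\cite{Guo22}, who showed that the memory entropy of an ergodic unitary process equals $\log d$. He proposed it as a measure of the memory size, without a bound on the number of measurements. Standard tools suggest a cost of at least $d^2$. Reconstructing the process~\cite{Guo22,Fanizza23} involves that many parameters. A long stretch of the process is described by a nearly flat state of rank $d^2$, and distinguishing unknown flat states of ranks $r$ and $2r$ takes $\Theta(r)$ independent copies~\cite{Childs07}.

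Here we show that order $d$ steps suffice to count the hidden qubits exactly, with all shot noise included and with no interaction model (Theorem~\ref{thm:main}). For two-body Hamiltonians, we reduce the number of steps to a polynomial in the number of qubits and the relaxation time (Theorem~\ref{thm:local}). We then prove that without such structure the linear scaling in $d$ is optimal for open-loop protocols, and that no adaptive protocol can go below $d^{2/3}$ (Theorem~\ref{thm:lower}). Both of our protocols use a resource that Ref.~\cite{Sone17} does not: the probe outputs are stored and measured jointly. The lower bounds hold with or without this resource.

The paper is organized as follows. Sec.~\ref{sec:idea} describes the scheme informally, and Sec.~\ref{sec:model} defines the prior information that it needs. Sec.~\ref{sec:est} presents the two protocols and applies them to spin chains. Sec.~\ref{sec:lower} gives the lower bounds, and Sec.~\ref{sec:conc} concludes. The longer calculations are in the appendices.

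\section{Intuitive picture of the scheme}
\label{sec:idea}
Consider a spin chain of unknown length with the probe at one end. We entangle the probe with a fresh qubit, let the system evolve for a short time, move the pair into storage, and repeat. The stored pairs form a \textit{record}, whose earlier and later parts are correlated only through the hidden spins. Since the probe always enters maximally mixed, the hidden spins become maximally mixed too. Every cut through the record is then crossed by a maximally entangled bond of dimension $d$.

Now cut the record in four places and exchange the second and fourth pieces. All steps are identical, so the result is the same chain with two pairs of bonds crossed. Each crossing multiplies the overlap with the original by $1/d$. The exchange therefore has expectation value $1/d^2$, whatever the Hamiltonian.

A single exchange has fluctuations of order one, and would have to be measured about $d^4$ times. However, a record of length $L$ admits about $L^4$ different exchanges. They do not commute, but their average is a single observable. We will show that its fluctuations fall below $1/d^2$ as soon as $L\gg d$.

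\section{Probe model}
\label{sec:model}
The probe qubit and a hidden system of dimension $d$ evolve under an unknown Hamiltonian $H$. When the hidden system consists of qubits we write $d=2^N$, so $N$ does not count the probe. One application of $U=e^{-iHt_0}$ is a \textit{step}, and the cost of a protocol is its number $L$ of steps. The hidden system starts in an unknown state $\rho_0$ and is never controlled or reset. Between steps, the experimenter may apply any instantaneous operation to the probe and a storage register.

A protocol is \textit{open-loop} if its $L$ probe inputs can be prepared beforehand, possibly entangled with each other and with the storage, and its outputs are stored until a final measurement. General protocols are called \textit{adaptive}. They include free evolution, in which each output is the next input.

Define the four operators $K_{pr}=\langle p|U|r\rangle/\sqrt2$ on the hidden system, where $p,r\in\{0,1\}$. For a word $w=w_1\cdots w_s$ in the letters $(p,r)$, let $K_w=K_{w_s}\cdots K_{w_1}$. A maximally mixed probe induces the unital channel
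\begin{align*}
\Phi(Y)=\sum_{p,r}K_{pr}YK_{pr}^\dagger .
\end{align*}

\begin{defi}
\textbf{Relaxation time}: Let $\lambda(s)$ be the norm of $\Phi^s$ on traceless operators, with respect to the Hilbert-Schmidt norm. The hidden system has relaxation time at most $T$ if $\lambda(T)\le1/2$.
\end{defi}

Since $\lambda$ is submultiplicative and at most one,
\begin{equation}
\lambda(s)\le2^{-\lfloor s/T\rfloor},\qquad \sum_{s\in\mathbb Z}\lambda(|s|)\le4T.
\label{eq:decay}
\end{equation}
Let $\tau(Y)=\tr(Y)/d$, and let $\|\cdot\|$ be the operator norm. We use three elementary facts:
\begin{align}
&\Big\|\sum_{|u|=s}K_u^\dagger YK_u-\tau(Y)\id\Big\|\le\sqrt d\,\lambda(s)\|Y\|,
\label{eq:F1}\\
&\Big|\sum_{|u|=s,\,|v|=s'}|\tau(K_uK_v)|^2-d^{-2}\Big|\le\lambda(s)\lambda(s'),
\label{eq:F2}\\
&\sum_{|u|=s}\|K_u\|^2\le\sum_{|u|=s}\tr K_u^\dagger K_u=d.
\label{eq:F3}
\end{align}
The first follows by comparing the operator and Hilbert-Schmidt norms. The sum in Eq.~(\ref{eq:F2}) is $d^{-2}$ times the trace of the superoperator $\Phi^s\Phi^{s'}$. The identity contributes $1$ to this trace, and the traceless operators contribute at most $d^2\lambda(s)\lambda(s')$. For the same reason, Eq.~(\ref{eq:F2}) holds with $K_u^\dagger$ in place of $K_u$.

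The relaxation time is finite in essentially every case in which the dimension can be identified at all. Write $H=\sum_{a=0}^3\sigma_a\otimes H_a$, with $\sigma_0=\id$ and Pauli matrices $\sigma_{1,2,3}$ on the probe. We call the hidden system \textit{accessible} if only multiples of $\id$ commute with all four $H_a$. Equivalently, $H$ and the probe operators generate the full matrix algebra.

\begin{prop}
\label{prop:acc}
An accessible system has finite relaxation time whenever $t_0\|H\|<\pi/2$. A system that is not accessible has an initial state for which it is indistinguishable from a system of smaller dimension.
\end{prop}
\begin{proof}
For the first claim, it suffices to exclude a traceless $Y\ne0$ with $\Phi(Y)=e^{i\theta}Y$. The operator $\id\otimes\Phi(Y)$ is an orthogonal projection of $U(\id\otimes Y)U^\dagger$ and has the same norm, so the two are equal. The eigenvalues of $t_0[H,\cdot]$ lie in $(-\pi,\pi)$, hence $[H,\id\otimes Y]=\nu\,\id\otimes Y$ for a real $\nu$. This means $[H_0,Y]=\nu Y$ and $[H_a,Y]=0$ for $a\ne0$. Then $Y^\dagger Y$ commutes with every $H_a$, so it is a multiple of $\id$ and $Y$ is invertible. The trace of $Y^{-1}H_0Y=H_0+\nu$ gives $\nu=0$. Thus $Y$ is a multiple of $\id$, a contradiction.

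If the system is not accessible, the $H_a$ share a proper invariant subspace. A state in this subspace never leaves it.
\end{proof}

Some bound like $T$ must be supplied in advance. An extra qubit attached with coupling $g$ changes the statistics of any protocol by $O(Lt_0g)$, so no fixed $L$ works for all accessible systems. As in the choice of sampling time in Ref.~\cite{Sone17}, we also assume a bound $d\le\dm$, or $N\le\Nm$.

\section{Model-free dimension estimation}
\label{sec:est}
\subsection{The record}
Feeding in half of a Bell pair at each step produces the record state
\begin{equation}
\langle w|\rho|w'\rangle=\tr(K_w\rho_0K_{w'}^\dagger),
\label{eq:record}
\end{equation}
with one four-level site per step. This is the Choi state of the process~\cite{Pollock18}. Let $\omega$ be the record of $\ell$ steps when $\rho_0=\id/d$. Eq.~(\ref{eq:F2}) gives
\begin{equation}
|\tr\omega^2-d^{-2}|\le\lambda(\ell)^2,
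\label{eq:purity}
\end{equation}
a quantitative form of Guo's observation~\cite{Guo22}.

Eq.~(\ref{eq:purity}) already removes the model, even without storage. Indeed, $\tr\omega^2=4^{-\ell}\sum_P\langle P\rangle^2$ is a sum over $16^\ell$ Pauli strings. Each $\langle P\rangle$ can be sampled by preparing and measuring the probe in Pauli bases at every step. With $\ell=O(T\log\dm)$, this finds $d$ in $\dm^{O(T)}$ steps. Our task is to do much better.

\subsection{Block interchanges and system dimension}
Fix an integer $n$ and take a record of length $L=20n$. Given lengths $\boldsymbol\ell=(\ell_1,\ell_2,\ell_3,\ell_4)$, cut a word into pieces $v_0v_1v_2v_3v_4$ with $|v_{i-1}|=\ell_i$, the last piece being the remainder. Define the permutation of sites
\begin{align*}
R_{\boldsymbol\ell}\,|v_0v_3v_2v_1v_4\rangle=|v_0v_1v_2v_3v_4\rangle ,
\end{align*}
and its average
\begin{equation}
S=\frac1{n^4}\sum_{4n\le\ell_1,\dots,\ell_4<5n}R_{\boldsymbol\ell}.
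\label{eq:S}
\end{equation}
Inverting $R_{\boldsymbol\ell}$ exchanges $\ell_2$ and $\ell_4$, so $S$ is Hermitian. It does not depend on $H$. In Appendix~\ref{app:var} we prove the following bound.

\begin{lemma}
\label{lem:var}
Let $x=4Td/n$. For every initial state,
\begin{align*}
\tr\!\big[\rho\,(d^2S-\id)^2\big]\le2x^2+x^4+10\,d^9\lambda(n).
\end{align*}
\end{lemma}

Let $0<\epsilon\le1/2$, $y=\dm/\epsilon\ge2$ and $n=\lceil20Ty\rceil$. Then $x\le\epsilon/5$, and Eq.~(\ref{eq:decay}) gives
\begin{align*}
10\,d^9\lambda(n)/\epsilon^2\le20\,y^9\,2^{-20y}<10^{-5}.
\end{align*}
The bound in Lemma~\ref{lem:var} is therefore less than $\epsilon^2/10$. By Markov's inequality, one measurement of $S$ has an outcome $\hat S$ with $|d^2\hat S-1|\le\epsilon$, with probability at least $9/10$. In that event $|\hat S^{-1/2}/d-1|\le\epsilon$. For $d=2^N$ and $\epsilon=1/3$, the number $-\log_4\hat S$ lies within $0.3$ of $N$. For general $d$ and $\epsilon=1/(3\dm)$, the number $\hat S^{-1/2}$ lies within $1/3$ of $d$. We have proved our main result.

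\begin{theorem}
\label{thm:main}
Let the hidden system have dimension $d\le\dm$ and relaxation time at most $T$, with arbitrary Hamiltonian and initial state. For $0<\epsilon\le1/2$, one open-loop run of
\begin{align*}
L=20\lceil20\,T\dm/\epsilon\rceil
\end{align*}
steps estimates $d$ to relative error $\epsilon$ with probability at least $9/10$. In particular, the number of hidden qubits is found exactly in $O(T2^{\Nm})$ steps, and an arbitrary integer dimension in $O(T\dm^2)$ steps.
\end{theorem}

The complete procedure is as follows.
\begin{enumerate}[leftmargin=3pt,itemindent=*,label={\bfseries Step \arabic*:}]
\item Prepare the probe in a Bell pair with a fresh qubit, evolve for time $t_0$, and store the pair. Do this $L$ times.
\item Measure $S$ on the stored record.
\item Output $\hat S^{-1/2}$ for $d$, or the integer nearest to $-\log_4\hat S$ for $N$.
\end{enumerate}
The guarantee holds for every initial state, so runs can follow one another without a reset. The median of $O(\log1/\delta)$ runs fails with probability at most $\delta$.

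\subsection{Two-body Hamiltonians}
\label{sec:local}
Suppose now that $H=\sum_j\theta_jP_j$, where the $P_j$ are Pauli strings of weight one or two on the probe and the $N$ hidden qubits, and $|\theta_j|t_0\le1$. Any pair of qubits may interact in any way. There are at most $M=5(\Nm+1)^2$ coefficients. We show that the records of all such systems with fewer than $N$ qubits fit into a subspace that the true record almost misses. Counting a joint subspace in this way is an idea from universal quantum compression~\cite{Jozsa98}.

Let $\ell=T(2\Nm+2)$, so that $d^2\lambda(\ell)\le1/4$. Run $L=2k\ell$ steps, divide the record into blocks of length $\ell$, and discard the first, third, and all other odd blocks. Call the state of the remaining $k$ blocks $\bar\rho$.

First, $\bar\rho$ has no large eigenvalue. The channel $\Delta(Y)=\tau(Y)\id$ has Choi matrix $\id/d$. The Choi matrix $C$ of $\Phi^\ell$ differs from it by at most $d\lambda(\ell)$ in Hilbert-Schmidt norm, since the two channels differ by that much as matrices. Hence $C\le\frac54\id/d$, and $\frac54\Delta-\Phi^\ell$ is completely positive. Applying this to each discarded block gives $\bar\rho\le(5/4)^k\omega^{\otimes k}$. Moreover, $\omega$ is a Gram matrix of the operators $K_w/\sqrt d$, so it has the same nonzero eigenvalues as $C/d$. Thus
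\begin{equation}
\|\bar\rho\|\le(25/16)^k\,4^{-Nk}.
\label{eq:flat}
\end{equation}

Second, $\bar\rho$ has small support. By Eq.~(\ref{eq:record}), for any Hamiltonian and initial state, each block is supported on
\begin{align*}
\mathcal V_H=\Big\{\sum_{|w|=\ell}\tr(K_wY)|w\rangle:\ Y\in\mathbb C^{d\times d}\Big\},
\end{align*}
which has dimension at most $d^2$. So $\bar\rho$ is supported on $\mathcal V_H^{\otimes k}$.

Fix $0<\delta\le1/2$. Call $H'$ a \textit{grid} Hamiltonian if it has the above form and its coefficients are multiples of $\delta/(2LMt_0)$. Each coefficient then has at most $5LM/\delta$ values. Let $\Pi_m$ project onto the span of the spaces $\mathcal V_{H'}^{\otimes k}$ over all grid Hamiltonians with $m$ hidden qubits. Adding an idle qubit does not change $\mathcal V_{H'}$, so $\Pi_{m-1}\le\Pi_m$. With $\Pi_{-1}=0$, we measure the orthogonal projectors $\Pi_m-\Pi_{m-1}$ for $m\le\Nm$ and output $m$.

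Some grid Hamiltonian with $N$ hidden qubits satisfies $Lt_0\|H-H'\|\le\delta/2$. Its record is within trace distance $\delta/2$ of the true one, so $\tr\bar\rho\,\Pi_N\ge1-\delta/2$. On the other hand, $\Pi_{N-1}$ has rank at most $(5LM/\delta)^M4^{(N-1)k}$, and Eq.~(\ref{eq:flat}) gives
\begin{align*}
\tr\bar\rho\,\Pi_{N-1}\le(10k\ell M/\delta)^M(25/64)^k.
\end{align*}
This is at most $\delta/2$ for some $k=O(M\log(\ell M/\delta))$. The output is then $N$ with probability at least $1-\delta$.

\begin{theorem}
\label{thm:local}
Let $H$ be any two-body Hamiltonian with coefficients $|\theta_j|\le1/t_0$, with $N\le\Nm$ hidden qubits and relaxation time at most $T$. For every initial state, one open-loop run of
\begin{align*}
L=O\big(T\Nm^3\log(T\Nm/\delta)\big)
\end{align*}
steps determines $N$ exactly with probability at least $1-\delta$. Neither the graph nor the coupling types need to be known.
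\end{theorem}

An error of at most $\eta$ in diamond norm per step, storage included, changes the success probability by at most $L\eta$. Inverse-polynomial accuracy in $T$ and $\Nm$ is therefore enough. We do not claim that the final measurement has an efficient circuit.

\subsection{Examples}
\label{sec:ex}
Consider the chains of Ref.~\cite{Sone17}, with the probe at site $0$:
\begin{align*}
H=\sum_{k}\big(&a_kX_kX_{k+1}+b_kY_kY_{k+1}\\
&+c_kZ_kZ_{k+1}+h_kZ_k\big).
\end{align*}
Accessibility follows by propagating along the chain, as in Ref.~\cite{Burgarth09}. Suppose that the algebra generated by $H$ and the probe contains all operators on sites $0,\dots,k$. Expand $H$ in Pauli strings on these sites. The operator coefficients of the expansion then belong to the algebra. If $a_kb_k\ne0$, the coefficients of $X_k$ and $Y_k$ supply $X_{k+1}$ and $Y_{k+1}$. For the Ising chain ($b=c=0$) with $a_kh_{k+1}\ne0$, we obtain $X_{k+1}$, and its commutator with the coefficient of $\id$ supplies $Y_{k+1}$. Hence the exchange, Heisenberg and transverse-field Ising chains are accessible for \textit{all} nonzero couplings, and one protocol covers them all.

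Minimality is a more delicate condition. For the field-free Heisenberg chain with an odd total number $N+1\ge3$ of spins, Ref.~\cite{Sone17} gives the model order $4^N-1$. However, $X^{\otimes(N+1)}$ and $Z^{\otimes(N+1)}$ commute with $H$ and anticommute with each other, so there are at most $2^N$ distinct levels. The signal then has at most $4^N-2^N+1$ distinct frequencies, which for three spins is $13$ rather than $15$. This realization is not minimal, but our theorems apply.

For the uniform exchange chain, Appendix~\ref{app:xy} gives the crude bound $T=O(N^7)$, so Theorem~\ref{thm:local} has polynomial cost. The bound is stable. A perturbation $\delta H$ changes $\lambda(T)$ by at most $2Tt_0\|\delta H\|$, so the relaxation time stays at most $2T$ if $Tt_0\|\delta H\|\le1/10$. Weak stray couplings, which would require a different formula in Ref.~\cite{Sone17}, leave our protocol valid.

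\section{Limits of dimension estimation}
\label{sec:lower}
We now show that an exponential cost is unavoidable without locality, even for fast relaxation. Let $V_0,V_1,W_0,W_1$ be independent Haar-random unitaries on $\mathbb C^d$, and let $|\tilde0\rangle,|\tilde1\rangle$ be the eigenstates of $X$. Take $\rho_0=\id/d$ and
\begin{equation}
U=\Big(\sum_p|p\rangle\langle p|\otimes W_p\Big)\Big(\sum_r|\tilde r\rangle\langle\tilde r|\otimes V_r\Big).
\label{eq:hard}
\end{equation}
Every such $U$ equals $e^{-iHt_0}$ for some $H$.

These systems relax quickly. Here $\Phi=\Phi_W\Phi_V$, where $\Phi_W$ averages conjugation by $W_0$ and $W_1$, and similarly for $\Phi_V$. We have
\begin{align*}
\Phi_W^\dagger\Phi_W+\Phi_V\Phi_V^\dagger=1+\Psi,
\end{align*}
where $\Psi$ averages conjugation by the two independent Haar unitaries $W_0^\dagger W_1$ and $V_0V_1^\dagger$ and their inverses. Hastings~\cite{Hastings07} proved that the norm of such a $\Psi$ on traceless operators tends to $\sqrt3/2$ in probability as $d\to\infty$. The inequality $\|AB\|\le\frac12\|A^\dagger A+BB^\dagger\|$~\cite{Bhatia90} then gives $\lambda(1)\le0.94$. Thus the relaxation time is at most $12$ with probability $1-o(1)$.

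Fix a protocol, and defer all its measurements to the end. Let $\rho^{(d)}$ be the experimenter's final state, averaged over Eq.~(\ref{eq:hard}). In Appendix~\ref{app:lower} we bound its trace distance $D$ from a state that does not depend on $d$.

\begin{lemma}
\label{lem:lower}
For every protocol with $L$ steps there is a state $\rho^{(\infty)}$ such that, for all $d\ge4L$,
\begin{align*}
D(\rho^{(d)},\rho^{(\infty)})\le
\begin{cases}
2L^{3/2}/d&\text{(adaptive)},\\
4L/d&\text{(open-loop)}.
\end{cases}
\end{align*}
\end{lemma}

Suppose that a protocol distinguishes $d=2^N$ from $2d$ with probability $2/3$ whenever the relaxation time is at most $12$. Then $D(\rho^{(d)},\rho^{(2d)})\ge1/3-o(1)$. If $4L\le d$, the triangle inequality bounds this distance by $3L^{3/2}/d$, or by $6L/d$ for an open-loop protocol. If $4L>d$, the bounds below hold trivially. This proves the following.

\begin{theorem}
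\label{thm:lower}
Let $N$ be sufficiently large. A protocol that distinguishes $N$ from $N+1$ hidden qubits with probability at least $2/3$, for all systems with relaxation time at most $12$, uses $L\ge2^{2N/3}/20$ steps. If it is open-loop, it uses $L\ge2^N/20$ steps. Both bounds hold even if the hidden system is known to start maximally mixed.
\end{theorem}

Theorems~\ref{thm:main} and~\ref{thm:lower} together show that, for any fixed $T\ge12$, the open-loop cost of counting qubits is $\Theta(2^{\Nm})$.

\section{Conclusions}
\label{sec:conc}
A single probe determines the exact dimension of every accessible hidden system, given bounds on its size and relaxation time. No interaction model is needed. For rapidly relaxing systems, the number of steps needed to count the qubits is the square root of the number of parameters in the dynamics, and this is optimal for open-loop protocols. For two-body interactions the number of steps is polynomial in the number of qubits and the relaxation time.

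Several questions remain. For adaptive protocols we have not closed the gap between $2^{2N/3}$ and $2^N$. We have not shown that the dependence on $T$ or $\epsilon$ is optimal, and $T$ itself may be exponentially large in $N$. Finally, both protocols need a long coherent record, and it would be useful to know how their cost grows when the storage is limited.

\appendix

\section{Moments of the block interchanges}
\label{app:var}
We prove Lemma~\ref{lem:var}. Besides Eqs.~(\ref{eq:F1})--(\ref{eq:F3}), we use the fact that the maps $Y\mapsto\sum_uK_u^\dagger YK_u$ fix $\id$ and do not increase the operator norm.

\textit{First moment.} Abbreviate $K_{v_i}$ to $K_i$. By Eq.~(\ref{eq:record}), after summing over $v_4$,
\begin{align*}
\tr\rho R_{\boldsymbol\ell}=\sum_{v_0,\dots,v_3}\tr\big(\rho_0K_0^\dagger K_1^\dagger K_2^\dagger K_3^\dagger K_1K_2K_3K_0\big).
\end{align*}
For fixed $v_2,v_3$, apply Eq.~(\ref{eq:F1}) to the sum over $v_1$ and then to the sum over $v_0$. The result is $|\tau(K_2K_3)|^2$, with error at most $2\sqrt d\,\lambda(n)\|K_2\|^2\|K_3\|^2$. Summing with Eqs.~(\ref{eq:F2}) and~(\ref{eq:F3}) gives
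\begin{equation}
|\tr\rho S-d^{-2}|\le3d^{5/2}\lambda(n).
\label{eq:mean}
\end{equation}

\textit{Second moment.} The quantity $\tr\rho S^2$ is the average, over independent $\boldsymbol\ell$ and $\boldsymbol\ell'$, of
\begin{align*}
Q=\tr(R_{\boldsymbol\ell}\,\rho\,R_{\boldsymbol\ell'}^\dagger)=\sum_v\tr\big(K_{v_0v_3v_2v_1v_4}\rho_0K_{v'_0v'_3v'_2v'_1v'_4}^\dagger\big).
\end{align*}
Here one word $v$ is cut in two ways, at $t_i=\ell_1+\dots+\ell_i$ and at $t_i'=\ell'_1+\dots+\ell'_i$. Let $z_i$ be the part of $v$ between $t_i$ and $t_i'$, of length $s_i=|t_i-t_i'|$. Both cuts lie in $[4in,5in]$, so
\begin{align*}
v=u_0z_1u_1z_2u_2z_3u_3z_4u_4,\qquad|u_0|,\dots,|u_3|\ge n.
\end{align*}
Put $(A_i,B_i)=(\id,K_{z_i})$ if $t_i\le t_i'$, and $(A_i,B_i)=(K_{z_i},\id)$ otherwise. Then $K_{v_i}=A_{i+1}K_{u_i}B_i$ and $K_{v_i'}=B_{i+1}K_{u_i}A_i$, where factors with index $0$ or $5$ are omitted. With indices now taken modulo $4$, define
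\begin{align*}
F_i=B_{i+2}A_i,\qquad G_i=A_{i+2}B_i .
\end{align*}
The first operator in $Q$ is
\begin{align*}
K_{u_4}F_2K_{u_1}F_3K_{u_2}F_4K_{u_3}F_1K_{u_0},
\end{align*}
and the second is the adjoint of the same product with each $F_i$ replaced by $G_i$.

Fix the $z_i$. The sum over $u_4$ gives $\id$. The remaining sums are nested, so Eq.~(\ref{eq:F1}) applies to $u_1,u_2,u_3,u_0$ in turn. The result is $\prod_i\tau(G_i^\dagger F_i)$, with error at most $4\sqrt d\,\lambda(n)\prod_i\|K_{z_i}\|^2$. The factors with $i=1,3$ depend only on $z_1,z_3$, and the others only on $z_2,z_4$. By Eq.~(\ref{eq:F3}),
\begin{align*}
|Q-f_{13}f_{24}|&\le4d^{9/2}\lambda(n),\\
f_{13}&=\sum_{z_1,z_3}\tau(G_1^\dagger F_1)\,\tau(G_3^\dagger F_3),
\end{align*}
and $f_{24}$ is defined in the same way. If the conditions $t_1\le t_1'$ and $t_3\le t_3'$ both hold or both fail, the summand is $|\tau(K_{z_1}^\dagger K_{z_3})|^2$. Otherwise it is $|\tau(K_{z_1}K_{z_3})|^2$. In either case Eq.~(\ref{eq:F2}) gives
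\begin{align*}
0\le f_{13}\le d^{-2}+\lambda(s_1)\lambda(s_3),
\end{align*}
and likewise for $f_{24}$.

Now fix $\boldsymbol\ell'$ and average over $\boldsymbol\ell$. Any two of the $t_i$ take prescribed values with probability at most $n^{-2}$, and all four with probability at most $n^{-4}$. Eq.~(\ref{eq:decay}) then yields
\begin{equation}
\tr\rho S^2\le\big(d^{-2}+16T^2/n^2\big)^2+4d^{9/2}\lambda(n).
\label{eq:second}
\end{equation}
Inserting Eqs.~(\ref{eq:mean}) and~(\ref{eq:second}) into $d^4\tr\rho S^2-2d^2\tr\rho S+1$ proves the lemma.

\section{Indistinguishability of the random systems}
\label{app:lower}
We prove Lemma~\ref{lem:lower}. Let $m=2L\le d/2$. In $L$ steps, Eq.~(\ref{eq:hard}) applies to the hidden system a product $\mathcal U_w$ labeled by a word $w$ of $m$ letters from $\{V_0,V_1,W_0,W_1\}$. Purify the experimenter's registers. The joint evolution is then $\sum_w|\phi_w\rangle\otimes\mathcal U_w$, where the vectors $|\phi_w\rangle$ depend only on the protocol and $\sum_w\|\phi_w\|^2=1$. They vanish unless $w$ alternates between $V$ and $W$ letters, starting with $V$. Hence
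\begin{align*}
\rho^{(d)}=\sum_{w,w'}C_{w'w}|\phi_w\rangle\langle\phi_{w'}|,\quad C_{w'w}=\mathbb E\,\tau(\mathcal U_{w'}^\dagger\mathcal U_w).
\end{align*}
We take $\rho^{(\infty)}=\sum_w|\phi_w\rangle\langle\phi_w|$. The plan is to write $C$ as a compression of a positive operator whose logarithm is easy to bound.

\textit{The matrix $C$.} By phase invariance, $C_{w'w}=0$ unless $w'$ is a rearrangement of $w$. Fix a multiset of $m$ letters, attach them to tokens $1,\dots,m$, and add a blank token $0$. Let $\mathcal S$ be the group of permutations of all $m+1$ tokens. Let $\mathcal G$ be the subgroup that fixes $0$ and preserves letters. An $(m+1)$-cycle $\gamma$ \textit{spells} the word read from the tokens $\gamma(0),\dots,\gamma^m(0)$. Let $\Gamma_w$ be the set of cycles that spell $w$. The group $\mathcal G$ acts freely and transitively on $\Gamma_w$ by conjugation, so
\begin{align*}
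\iota|w\rangle=|\mathcal G|^{-1/2}\sum_{\gamma\in\Gamma_w}|\gamma\rangle
\end{align*}
defines an isometry into the group algebra $\mathbb C[\mathcal S]$.

Write $|g|$ for the least number of transpositions with product $g$. Define
\begin{align*}
\Omega_{\mathcal S}=\sum_{g\in\mathcal S}d^{-|g|}g,\qquad\Omega_{\mathcal G}=\sum_{g\in\mathcal G}d^{-|g|}g,
\end{align*}
acting by left multiplication. Jucys~\cite{Jucys74} showed that $\Omega_{\mathcal S}=\prod_{k=1}^m(1+J_k/d)$, where the $J_k=\sum_{0\le j<k}(j\,k)$ are commuting self-adjoint operators. The operator $\Omega_{\mathcal G}$ is a product of factors of the same kind, formed within each letter class. All these sums of transpositions have norm at most $m\le d/2$, and $\Omega_{\mathcal S}$ is central. Therefore $\Lambda=\Omega_{\mathcal S}\Omega_{\mathcal G}^{-1}$ is positive definite. We claim that
\begin{equation}
C=\iota^\dagger\Lambda\,\iota .
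\label{eq:C}
\end{equation}

Choose $\gamma\in\Gamma_w$ and $\gamma'\in\Gamma_{w'}$. In $\mathcal U_w$, give the matrix on token $t$ a row index $y_t$ and a column index $x_t$. The matrix product imposes $x_{\gamma(t)}=y_t$, where $x_0$ and $y_0$ are the row and column indices of $\mathcal U_w$. Use primed indices for $\mathcal U_{w'}$. The trace imposes $x_0=x_0'$ and $y_0=y_0'$. By the Weingarten formula~\cite{Collins06}, valid for $d\ge m$, the Haar average of the product of entries and conjugate entries is
\begin{align*}
d^{-m}\sum_{\pi,g\in\mathcal G}\Omega_{\mathcal G}^{-1}(g)\prod_{t=1}^m\delta(y_t,y'_{\pi(t)})\,\delta(x_t,x'_{\pi g(t)}),
\end{align*}
where $\Omega_{\mathcal G}^{-1}(g)$ is the coefficient of $g$ in $\Omega_{\mathcal G}^{-1}$. The constraints leave one free index for each cycle of $\gamma''^{-1}g\gamma$, with $\gamma''=\pi^{-1}\gamma'\pi$. There are $m+1-|\gamma''^{-1}g\gamma|$ such cycles. Including the factor $1/d$ in $\tau$, we find
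\begin{align*}
C_{w'w}&=\sum_{\gamma''\in\Gamma_{w'}}\sum_{g\in\mathcal G}\Omega_{\mathcal G}^{-1}(g)\,d^{-|\gamma''^{-1}g\gamma|}\\
&=\sum_{\gamma''\in\Gamma_{w'}}\langle\gamma''|\Lambda|\gamma\rangle .
\end{align*}
Averaging over $\gamma\in\Gamma_w$ proves Eq.~(\ref{eq:C}). From now on, $\iota$ and $\Lambda$ denote direct sums over all multisets.

\textit{The fidelity.} The unit vector $|\phi\rangle=\sum_w|\phi_w\rangle\otimes\iota|w\rangle$ purifies $\rho^{(\infty)}$. By Eq.~(\ref{eq:C}), $\sqrt\Lambda|\phi\rangle$ purifies $\rho^{(d)}$. Their overlap and Jensen's inequality give
\begin{align*}
D^2\le1-\langle\phi|\sqrt\Lambda|\phi\rangle^2\le1-e^{\langle\phi|\ln\Lambda|\phi\rangle}\le-\langle\phi|\ln\Lambda|\phi\rangle .
\end{align*}
For $|\xi|\le1/2$ we have $\xi-\xi^2\le\ln(1+\xi)\le\xi$. Use the lower bound for the factors of $\Omega_{\mathcal S}$ and the upper bound for those of $\Omega_{\mathcal G}$. The linear terms are sums of transpositions. They have zero expectation, because all $(m+1)$-cycles have the same parity. Thus
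\begin{align*}
d^2D^2\le\sum_k\langle\phi|J_k^2|\phi\rangle .
\end{align*}

The operator $\sum_kJ_k^2$ equals $\binom{m+1}2$ plus the sum of all 3-cycles. Take a cycle $\gamma$ and the three tokens at positions $1\le i<j<k\le m+1$ of its word, where position $m+1$ is the blank. One of the two 3-cycles on these tokens splits $\gamma$ into three cycles, and contributes nothing. The other interchanges the adjacent blocks $[i,j)$ and $[j,k)$, a familiar fact from sorting by transpositions~\cite{Bafna98}. Denote this operation on words by $R_{ijk}$. We obtain
\begin{equation}
d^2D^2\le\binom{m+1}2+\sum_{i<j<k}\Big|\sum_w\langle\phi_{R_{ijk}w}|\phi_w\rangle\Big|.
\label{eq:master}
\end{equation}

\textit{Adaptive protocols.} By the Cauchy-Schwarz inequality, each term of the outer sum is at most one. Hence $d^2D^2\le\binom{m+2}3\le4L^3$.

\textit{Open-loop protocols.} Let $\mathbf r$ and $\mathbf p$ be the strings of indices of the $V$ and $W$ letters in $w$. Since $|\langle p|\tilde r\rangle|=2^{-1/2}$,
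\begin{align*}
|\phi_w\rangle=\pm2^{-L/2}|\mathbf p\rangle\otimes|\chi_{\mathbf r}\rangle,\qquad\sum_{\mathbf r}\|\chi_{\mathbf r}\|^2=1,
\end{align*}
where $|\chi_{\mathbf r}\rangle$ is the state of the storage when the inputs are projected onto $|\tilde{\mathbf r}\rangle$. The word $R_{ijk}w$ alternates correctly only if the two blocks have even lengths $2\beta$ and $2\beta'$. In that case $R_{ijk}$ permutes $\mathbf r$ and $\mathbf p$ separately, rotating $\beta+\beta'$ consecutive entries of $\mathbf p$ by $\beta$. The overlap vanishes unless $\mathbf p$ is unchanged, which holds for a fraction
\begin{align*}
2^{-(\beta+\beta'-\gcd(\beta,\beta'))}\le2^{-(\beta+\beta')/2}
\end{align*}
of all strings. The sum over $\mathbf r$ contributes at most one. There are at most $m$ choices of $i$, so the outer sum in Eq.~(\ref{eq:master}) is at most $m(\sum_{\beta\ge1}2^{-\beta/2})^2\le6m$. Thus $d^2D^2\le L(2L+1)+12L\le15L^2$, which completes the proof.

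\section{Example: relaxation time of the exchange chain}
\label{app:xy}
Take $a_k=b_k=1/(4t_0)$ and $c_k=h_k=0$ in Sec.~\ref{sec:ex}. Apply the Jordan-Wigner transformation with the probe last in the ordering. Let $u$ be the one-particle evolution over one step, and let $A$ be its compression to sites $1,\dots,N$. The Majorana monomials are Pauli strings, and the partial trace removes exactly those containing a probe Majorana operator. So $\Phi$ acts on monomials of degree $r$ as the $r$th exterior power of $A$, viewed as a real map. Hence $\lambda(s)=\|A^s\|$.

For a unit vector $v$ on the hidden sites, put $y_t=\langle0|uA^{t-1}v\rangle$ and $x_t=\langle0|u^tv\rangle$. Then
\begin{align*}
1-\|A^sv\|^2=\sum_{t=1}^s|y_t|^2,\qquad x_t=\sum_{t'=1}^ty_{t'}\langle0|u^{t-t'}|0\rangle .
\end{align*}
It follows that $\sum_{t\le s}|x_t|^2\le s^2(1-\|A^sv\|^2)$.

The eigenphases of $u$ are $\vartheta_j=\cos\frac{\pi j}{N+2}$ for $1\le j\le N+1$, and they are separated by $g=\Omega(N^{-2})$. Each eigenvector has weight $\frac2{N+2}\sin^2\frac{\pi j}{N+2}=\Omega(N^{-3})$ on site $0$. Thus $x_t=\sum_j\alpha_je^{-i\vartheta_jt}$ with $\sum_j|\alpha_j|^2=\Omega(N^{-3})$. The Montgomery-Vaughan inequality~\cite{Montgomery74} gives
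\begin{align*}
\sum_{t=1}^s|x_t|^2\ge(s-1-2\pi/g)\sum_j|\alpha_j|^2 .
\end{align*}
For a suitable $s=\Theta(N^2)$, we obtain $1-\lambda(s)^2=\Omega(N^{-5})$. Submultiplicativity then gives $T=O(N^7)$.

\end{document}
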